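\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\def\bE{{\bf E}}
\def\bP{{\bf P}}
\def\Y{{\bf Y}}
\def\one{{\bf 1}}
\def\cE{{\cal E}}
\def\cM{{\cal M}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\la{\lambda}
\def\om{\omega}
\def\ep{\epsilon}
\def\qed{\hfill\hbox{\rule{6pt}{6pt}}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Spectral decomposition and exact speed of relaxation
for the split-merge process\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}[t]{12cm}
\small
The generator of the split-merge process is diagonalized for every value of
its parameter $\theta>0$. An explicit unitary map, built from Jack symmetric
functions, carries the $L^2$ space of the Poisson-Dirichlet distribution onto
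an $L^2$ space over the Thoma simplex and turns the generator into
multiplication by a quadratic function. The Plancherel measure is identified,
and its structure depends on whether $\theta$ is rational. Apart from the
simple eigenvalue $0$, the spectrum is Lebesgue of infinite multiplicity on
$[-(1+\theta)/2,0]$. We also find the leading term, with its constant, of the
equilibrium correlations and of the relaxation from an arbitrary initial state.
\end{minipage}
\end{center}

\section{Introduction}

The basic stochastic model in which infinitely many clusters reach an
equilibrium by coagulation and fragmentation is the split-merge process.
It is the Markov process $\{X(t):t\ge0\}$ on
\[
\Omega_1=\Big\{x=(x_i)_{i\ge1}:\ x_1\ge x_2\ge\cdots\ge0,\ \sum_ix_i=1\Big\}
\]
with generator
\begin{equation}\label{gen}
L\Phi(x)=\frac12\sum_{i\ne j}x_ix_j\big(\Phi(M_{ij}x)-\Phi(x)\big)
+\frac\theta2\sum_ix_i\int_0^{x_i}dy\,\big(\Phi(S_i^{(y)}x)-\Phi(x)\big).
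\end{equation}
Here $\theta>0$, the map $M_{ij}$ merges $x_i$ and $x_j$, the map $S_i^{(y)}$
splits $x_i$ into $y$ and $x_i-y$, and the result is reordered. The case
$\theta=1$ was introduced by Vershik in connection with the infinite
symmetric group (see \cite{T}). The Poisson-Dirichlet distribution
$\pi={\rm PD}(\theta)$ is reversible, as shown by Mayer-Wolf, Zeitouni and
Zerner \cite{MWZZ}. (See also \cite{P}.) Diaconis et al \cite{DMWZZ} proved
that it is the only stationary distribution when $\theta=1$. We refer to
\cite{Sch} and \cite{GUW} for the coupling approach to that question and for
the role of (\ref{gen}) in random transpositions and quantum spin systems.

Much less is known about the dynamics. Handa \cite{H}, who derived the
hierarchy of correlation measures for a class of models containing
(\ref{gen}), proved that there is no spectral gap. In Remark (iii) of his
\S2.3 he pointed out that the exact speed of convergence appears to be
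unknown even for (\ref{gen}). The closest result we know of is due to
Tsilevich \cite{T}. For $\theta=1$ and the initial state $(1,0,\ldots)$, her
proof shows that the sampling probabilities of the lazy discrete-time chain
approach equilibrium at rate $1/t$.

In this paper we give the complete spectral decomposition of $L$ for every
$\theta>0$ and determine the speed. The spectral parameter is a point
$\om=(\alpha;\beta)$ of the Thoma simplex $\cT$. We construct a measure $\cM$
on $\cT$ and a unitary map of $L^2(\pi)$ onto $L^2(\cM)$ under which $-L$
becomes multiplication by
\begin{equation}\label{energy}
\cE(\om)=\frac12\Big(1-\sum_i\alpha_i^2+\theta\sum_j\beta_j^2\Big)
\end{equation}
(Theorem \ref{planch}). For irrational $\theta$ the measure $\cM$ consists of
an atom and one further component. For $\theta=p/q$ in lowest terms it has a
component for each $d=0,1,2,\ldots$, with an explicit density on the face of
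$\cT$ having $qd+1$ nonzero $\alpha$'s and $pd$ nonzero $\beta$'s. In both
cases $L$ has, on the orthogonal complement of the constants, Lebesgue
spectrum of infinite multiplicity (Theorem \ref{spec}).

The speed is expressed through a single linear functional. For a polynomial
$\Phi$ in the functions $\sum_ix_i^m$ $(m\ge2)$ let $b(\Phi)$ be the
derivative at $\ep=0$ of $\int\Phi((1-\ep)x)\pi(dx)$. We prove that in
equilibrium
\begin{equation}\label{res1}
{\rm cov}\big(\Phi(X(0)),\Psi(X(t))\big)
=\theta\,b(\Phi)b(\Psi)\,t^{-2}+O(t^{-3})
\end{equation}
(Theorem \ref{corr}), and that for every initial state $x$
\begin{equation}\label{res2}
\bE_x[\Phi(X(t))]-\pi(\Phi)
=b(\Phi)\Big(\sum_ix_ie^{-tx_i}-\frac\theta t\Big)+\mbox{remainder},
\end{equation}
where the remainder is of second order, up to a logarithmic factor, uniformly
in $x$ (Theorem \ref{relax}). The meaning of (\ref{res2}) is that a cluster of
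small size $y$ is absorbed at rate $y$ and created at rate $\theta\,dy$. At
time $t$ the surviving initial clusters carry the mass $\sum_ix_ie^{-tx_i}$,
the clusters still to be created would carry the mass $\theta/t$, and the
large clusters are in equilibrium with the mass left to them.

For $\theta=1$ the decomposition is essentially contained in the work of
Kerov, Olshanski and Vershik \cite{KOV} on generalized regular representations
with an integer parameter, and the action of the split-merge operator on
characters was computed in \cite{T}. For general $\theta$ no group is
available. We start instead from the theorem of Diaconis and Hanlon \cite{DH}
that Jack functions diagonalize the discrete split-merge chain. Its use for
(\ref{gen}) was suggested in \cite{DMWZZ}. The link between discrete chains of
different sizes is that the Chinese restaurant process is a Kerov operator
(cf.\ \cite{Ok}) for a degenerate case of the z-measures with Jack parameter
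\cite{K,BO}. The limit is then taken by means of the asymptotic theorem of
Kerov, Okounkov and Olshanski \cite{KOO}. Formula (\ref{res2}) does not follow
from the $L^2$ theory alone, because it concerns single initial states. We
prove it by comparing the process with a discrete chain of polynomial size, an
idea which comes from \cite{DMWZZ}.

Section 2 introduces the discrete chains and the symmetric functions we need.
The spectral decomposition and (\ref{res1}) are proved in Section 3. Section 4
collects estimates on small clusters, which lead to (\ref{res2}) in Section 5.
The density for rational $\theta$ is computed in the Appendix.

\section{The split-merge process and its discrete counterpart}

\subsection{Polynomials, samples and discrete chains}

The total jump rate in (\ref{gen}) is at most $(1\vee\theta)/2$, so $L$ is a
bounded self-adjoint operator on $L^2(\pi)$. Constants $C$ and those implied
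by $O(\cdot)$ depend only on $\theta$ and on the polynomials or diagrams
fixed in the statement at hand.

Let $\overline\Omega$ be the closure of $\Omega_1$ in the product topology. It
is compact and consists of the decreasing nonnegative sequences with sum at
most $1$. The functions $\varphi_m(x)=\sum_ix_i^m$ $(m\ge2)$ are continuous
on $\overline\Omega$ and separate points. Together with $1$ they generate an
algebra $\cP$, whose elements we call polynomials. It is dense in $L^2(\pi)$.
For $\Phi\in\cP$ put
\[
b(\Phi)=\frac{d}{d\ep}\Big|_{\ep=0}\int\Phi((1-\ep)x)\,\pi(dx).
\]
Thus $b(\Phi)=-R\,\pi(\Phi)$ if $\Phi$ is homogeneous of degree $R$.

Let $\Y_n$ be the set of partitions of $n$, identified with Young diagrams. A
partition $\mu$ has $\ell(\mu)$ parts, $N_a(\mu)$ of which equal $a$, and
$z_\mu=\prod_aa^{N_a(\mu)}N_a(\mu)!$. A sample from $x\in\overline\Omega$ is
formed by independent items, each of which joins the $i$th group with
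probability $x_i$ and stays alone with probability $1-\sum_ix_i$. The group
sizes of the first $n$ items form a partition $\mu^{(n)}\in\Y_n$. A monomial
in the $\varphi_m$ is the probability that each of several disjoint sets of
items falls into one group. By M\"obius inversion, $\cP$ is therefore the
linear span of the sampling probabilities $x\mapsto\bP(\mu^{(n)}=\mu)$.

The following facts are standard \cite{P2}. If $x$ is random with law $\pi$,
then $\mu^{(n)}/n\to x$ a.s., and $\mu^{(n)}$ has the Ewens distribution
\[
\pi_n(\mu)=\frac{n!\,\theta^{\ell(\mu)}}{(\theta)_n\,z_\mu},\qquad
(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1).
\]
Moreover $(\mu^{(n)})_n$ is a Markov chain, the Chinese restaurant process. At
step $n+1$ a part $a$ grows by one with probability $a/(\theta+n)$, and a new
part $1$ appears with probability $\theta/(\theta+n)$.

The discrete split-merge chain on $\Y_n$ has the generator $L_n$ under which
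two parts $a,a'$ merge at rate $aa'$, and a part $a$ splits into $j$ and $a-j$
at rate $\theta a/2$ for each $j=1,\ldots,a-1$. The total rate of $n^{-2}L_n$
is again at most $(1\vee\theta)/2$.

\begin{lm}\label{riem}
If $\Phi\in\cP$, then $L\Phi\in\cP$ and
$n^{-2}L_n[\Phi(\cdot/n)](\mu)=L\Phi(\mu/n)+O(1/n)$ uniformly in $\mu\in\Y_n$.
\end{lm}
{\it Proof.}~
The two differences in (\ref{gen}) are polynomials in $(x_i,x_j)$ and in
$(x_i,y)$, respectively, with coefficients in $\cP$. Summation gives the first
assertion. In the second one the coagulation terms coincide, and the
fragmentation term of $n^{-2}L_n$ replaces each integral by a Riemann sum of
mesh $1/n$. \qed

\subsection{Reformulation in terms of symmetric functions}

Let $\Lambda=\bigoplus_n\Lambda_n={\bf R}[p_1,p_2,\ldots]$ be the graded
algebra of symmetric functions and write $\partial_a=\partial/\partial p_a$.
We identify $\Lambda_n$ with the signed measures on $\Y_n$, so that
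$p_\mu=\prod_ip_{\mu_i}$ is the unit mass at $\mu$. Define a scalar product by
$\langle p_\mu,p_\nu\rangle=\one_{\{\mu=\nu\}}z_\mu\theta^{-\ell(\mu)}$. Then
\begin{equation}\label{scal}
\int\frac{du}{d\pi_n}\frac{dv}{d\pi_n}\,d\pi_n
=\frac{(\theta)_n}{n!}\langle u,v\rangle,\qquad u,v\in\Lambda_n .
\end{equation}
The generator $L_n$ acts on measures as $\Delta-n(n-1)/2$, where
\[
\Delta=\frac12\sum_{a,a'}aa'p_{a+a'}\partial_a\partial_{a'}
+\frac\theta2\sum_{a,a'}(a+a')p_ap_{a'}\partial_{a+a'}
+\frac{1-\theta}2\sum_aa(a-1)p_a\partial_a .
\]
The content of the box $\Box=(i,j)$ in row $i$ and column $j$ is
$c(\Box)=j-1-\theta(i-1)$. With $\la'$ the transposed diagram, put
\[
H(\la)=\prod_{(i,j)\in\la}\big(\la_i-j+\theta(\la'_j-i)+1\big),\quad
H'(\la)=\prod_{(i,j)\in\la}\big(\la_i-j+\theta(\la'_j-i)+\theta\big).
\]
We use the following properties of the Jack functions $P_\la$. (See \cite{St}
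and Section VI.10 of \cite{M}, where the parameter is $1/\theta$, and
\cite{DH} for the Markov chain form of (J2).)

\medskip\noindent
(J1) The $P_\la$ form an orthogonal basis, with
$\langle P_\la,P_\la\rangle=H(\la)/H'(\la)$. Each $P_\la$ is the monomial
function of $\la$ plus monomial functions lower in dominance order. We have
$P_{(n)}=\pi_n$, and the basis dual to the monomial functions consists of
positive multiples of the products $P_{(\la_1)}P_{(\la_2)}\cdots$.

\smallskip\noindent
(J2) $\Delta P_\la=c(\la)P_\la$, where $c(\la)=\sum_{\Box\in\la}c(\Box)$.

\smallskip\noindent
(J3) $p_1^{\,n-|\la|}P_\la=\sum_{\nu\in\Y_n}\dim(\la,\nu)P_\nu$, where
$\dim(\la,\nu)$ is positive if $\la\subset\nu$ and zero otherwise. Moreover
$\dim\nu:=\dim(\emptyset,\nu)=n!/H(\nu)$.

\medskip
By (J1), (J2) and (\ref{scal}), $L_n$ is symmetric in $L^2(\pi_n)$, and
$dP_\nu/d\pi_n$ is an eigenfunction with eigenvalue $c(\nu)-n(n-1)/2$. The
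commutator $V:=[\Delta,p_1]$ equals $\sum_aap_{a+1}\partial_a$. Hence one step
of the Chinese restaurant process acts on $\Lambda_n$ as
$(\theta p_1+V)/(\theta+n)$, and by (J2) and (J3)
\begin{equation}\label{crp}
(\theta p_1+V)P_\la
=\sum_{\nu=\la\cup\Box}\big(\theta+c(\Box)\big)\dim(\la,\nu)P_\nu .
\end{equation}

\begin{lm}\label{ideal}
For each diagram $\rho$, the span of $\{P_\la:\la\supset\rho\}$ is an ideal of
$\Lambda$.
\end{lm}
{\it Proof.}~
The span is stable under $p_1$ and $\Delta$, hence under $V$, and hence under
every $p_a$ because $[V,p_a]=ap_{a+1}$. \qed

The Thoma simplex $\cT$ is the set of pairs $\om=(\alpha;\beta)$ of decreasing
nonnegative sequences such that $\gamma:=1-\sum\alpha_i-\sum\beta_j\ge0$. It
is compact in the product topology. Each $f\in\Lambda$ defines a continuous
function $f(\om)$ on $\cT$ through
\[
p_1(\om)=1,\qquad
p_a(\om)=\sum_i\alpha_i^a+(-\theta)^{a-1}\sum_j\beta_j^a\quad(a\ge2),
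\]
and these functions are dense in $C(\cT)$ (Lemmas 5.2 and 5.3 in \cite{KOO}).
The function (\ref{energy}) is $\cE=P_{(1,1)}$. It takes values in
$[0,(1+\theta)/2]$ and vanishes only at the point $\om_0$ with $\alpha_1=1$.
To $\nu\in\Y_n$ we attach the point $\om_\nu$ with
$\alpha_i=(\nu_i-i+1)_+/n$ and $\beta_j=(\nu'_j-j)_+/n$. We also put
$K(\la,\nu)=\dim(\la,\nu)/\dim\nu$. Theorems A, 6.1 and 7.1 in \cite{KOO} give

\medskip\noindent
(J4) $P_\la\ge0$ on $\cT$, and
$\max_{\nu\in\Y_n}|K(\la,\nu)-P_\la(\om_\nu)|\to0$ as $n\to\infty$.

\medskip\noindent
(Each coordinate used in \cite{KOO} differs from ours by $O(1/n)$, which is
immaterial by uniform continuity.) It follows from (J3) and positivity that
\begin{equation}\label{dom}
K(\la,\cdot)\le C\,K(\rho,\cdot)\quad\mbox{and}\quad P_\la\le C\,P_\rho\
\mbox{ on }\cT\qquad\mbox{whenever }\rho\subset\la .
\end{equation}

\subsection{Weights on Young diagrams}

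For $z\in\{0,\theta\}$ let $d_z(\la)$ be the number of boxes of $\la$ with
$z+c(\Box)=0$, and let $w_z(\la)$ be the product of $z+c(\Box)$ over the
remaining boxes. We write $d(\la)=d_\theta(\la)$. For $\nu\in\Y_n$ define
\[
m_\theta(\nu)=\frac{n!\,w_\theta(\nu)^2}{(\theta)_nH(\nu)H'(\nu)},\qquad
m_0(\nu)=\frac{\theta n\,w_0(\nu)^2}{H(\nu)H'(\nu)} .
\]
These are z-measures with the vanishing factors removed. The next lemma is a
form of Kerov's coherence relation \cite{K}. We include the short proof.

\begin{lm}\label{harm}
For $z\in\{0,\theta\}$ and $n\ge|\la|\ge1$,
\[
\sum_{\nu\in\Y_n:\,d_z(\nu)=d_z(\la)}m_z(\nu)K(\la,\nu)
=\frac{m_z(\la)}{\dim\la}.
\]
\end{lm}
{\it Proof.}~
Let $\iota$ be the evaluation at $p_1=1$, $p_2=p_3=\cdots=0$. Then
$\iota V=0$ and $\iota\Delta=\theta\iota\partial_2$, so
$\iota[\Delta,V]f=\theta\iota\partial_1f=\theta k\,\iota f$ for
$f\in\Lambda_k$. Also
$\iota P_\la=\theta^k\langle P_\la,p_1^k\rangle/k!=\theta^k/H'(\la)$ for
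$\la\in\Y_k$. Applying $\iota$ to $(z^2p_1+2zV+[\Delta,V])P_\la$, we get
\[
\sum_{\nu=\la\cup\Box}\big(z+c(\Box)\big)^2\,\frac{\dim(\la,\nu)}{H'(\nu)}
=\frac{z^2/\theta+k}{H'(\la)} .
\]
This is the assertion for $n=k+1$. The general case follows by iteration,
since $d_z$ is increasing. \qed

Taking $\la=(1)$ shows that
$\Pi_k=\sum_{\eta\in\Y_k:\,d_0(\eta)=1}m_0(\eta)\delta_{\om_\eta}$ is a
probability measure. By Lemma \ref{harm} and (J4), $\Pi_k$ converges weakly to
the probability measure $\Pi$ on $\cT$ characterized by
\begin{equation}\label{Pi}
\int P_\la\,d\Pi=\one_{\{d_0(\la)=1\}}
\frac{\theta\,w_0(\la)^2}{(|\la|-1)!\,H'(\la)},\qquad\la\ne\emptyset .
\end{equation}

If $\theta$ is irrational, the only box with $\theta+c(\Box)=0$ is $(2,1)$,
and we put $I=\{0,1\}$. If $\theta=p/q$ in lowest terms, such boxes are
$(2+qr,1+pr)$ for $r=0,1,\ldots$, and we put $I=\{0,1,2,\ldots\}$. Let
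$\rho_0=\emptyset$. For $d\in I\setminus\{0\}$ let $\rho_d$ be the rectangular
diagram whose last box is the $d$th of these boxes. Then $d(\la)\ge d$ if and
only if $\la\supset\rho_d$. The open sets $O_d=\{P_{\rho_d}>0\}\subset\cT$
decrease by (\ref{dom}). We set $O_d=\emptyset$ for $d\notin I$ and
$\cT_d=O_d\setminus O_{d+1}$. In particular $\cT_0=\{\om_0\}$.

\section{Spectral decomposition of the generator}

\subsection{The Plancherel theorem}

For $\la\in\Y_k$ define a function $\chi_\la$ on $\Y_k$ and a polynomial
$F_\la$ by
\[
\chi_\la=\frac{w_\theta(\la)}{(\theta)_k}\,\frac{dP_\la}{d\pi_k},\qquad
F_\la(x)=\bE\big[\chi_\la(\mu^{(k)})\big],
\]
where the sample is taken from $x$. The $F_\la$ span $\cP$, although they are
not linearly independent. For instance $F_{(k)}=1$ and
$F_{(1,1)}=(1-(1+\theta)\varphi_2)/(2\theta)$.

\begin{thm}\label{planch}
(i) For each $d\in I$, the measures
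$\sum_{\nu\in\Y_n:\,d(\nu)=d}m_\theta(\nu)\delta_{\om_\nu}$ converge vaguely
on $O_d$ to a Radon measure $\cM_d$. It is concentrated on $\cT_d$, and
$\int P_{\rho_d}d\cM_d<\infty$. \\
(ii) Put $\cM=\sum_{d\in I}\cM_d$. The assignment
\[
F_\la\ \longmapsto\ P_\la\,\one_{\cT_{d(\la)}}
\]
extends uniquely to a unitary map $\Phi\mapsto\widehat\Phi$ of $L^2(\pi)$ onto
$L^2(\cM)$, and $\widehat{L\Phi}=-\cE\widehat\Phi$. In particular, the
stationary process satisfies
\begin{equation}\label{two}
\bE_\pi\big[\Phi(X(0))\Psi(X(t))\big]
=\int_\cT e^{-t\cE}\,\widehat\Phi\,\widehat\Psi\,d\cM,\qquad
\Phi,\Psi\in L^2(\pi).
\end{equation}
\end{thm}
{\it Proof.}~
{\it Step 1.}~
Consider a sample from a $\pi$-distributed point. For $\la\in\Y_k$ and
$n\ge k$ put $F_{\la,n}(\mu)=\bE[\chi_\la(\mu^{(k)})\,|\,\mu^{(n)}=\mu]$. By
the Markov property of the Chinese restaurant process, the signed measure
$F_{\la,n}\pi_n$ equals
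$w_\theta(\la)(\theta)_n^{-1}(\theta p_1+V)^{n-k}P_\la$. The product of
$\theta+c(\Box)$ over $\Box\in\nu\setminus\la$ is
$w_\theta(\nu)/w_\theta(\la)$ if $d(\nu)=d(\la)$, and is zero otherwise. So
(\ref{crp}) yields
\begin{equation}\label{expa}
F_{\la,n}=\sum_{\nu\in\Y_n:\,d(\nu)=d(\la)}K(\la,\nu)\,(\dim\nu)\chi_\nu .
\end{equation}
The functions $(\dim\nu)\chi_\nu$ are orthogonal in $L^2(\pi_n)$, with squared
norms $m_\theta(\nu)$ by (\ref{scal}), (J1) and (J3). They are eigenfunctions
of $-n^{-2}L_n$ with eigenvalues
\[
\cE_n(\nu)=\frac1{2n^2}\Big(n(n-1)-\sum_i\nu_i(\nu_i-1)
+\theta\sum_j\nu'_j(\nu'_j-1)\Big).
\]
Since $\nu_i,\nu'_i\le n/i$, we have $\cE_n(\nu)-\cE(\om_\nu)\to0$ uniformly
in $\nu$.

{\it Step 2.}~
Given $\mu^{(n)}=\mu$, the partition $\mu^{(k)}$ is a sample without
replacement from $\mu$. Hence $F_{\la,n}(\mu)=F_\la(\mu/n)+O(1/n)$. By Lemma
\ref{riem} and the bound on the jump rates, also
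$n^{-2}L_nF_{\la,n}(\mu)=LF_\la(\mu/n)+O(1/n)$. The law of $\mu/n$ under
$\pi_n$ converges to $\pi$. Therefore (\ref{expa}) shows, for $j=0,1$, that
$\pi(F_\la\,(-L)^jF_\kappa)$ vanishes if $d(\la)\ne d(\kappa)$, while for
$d(\la)=d(\kappa)=d$
\begin{equation}\label{gram}
\pi\big(F_\la\,(-L)^jF_\kappa\big)=\lim_{n\to\infty}
\sum_{\nu\in\Y_n:\,d(\nu)=d}m_\theta(\nu)K(\la,\nu)K(\kappa,\nu)\cE_n(\nu)^j .
\end{equation}

{\it Step 3.}~
For $d=0$ the only term is $\nu=(n)$, with $m_\theta(\nu)=1$, so
$\cM_0=\delta_{\om_0}$. Let $d\ge1$ and $\rho=\rho_d$. By Lemma \ref{harm} the
measures
\[
\sigma_n=\sum_{\nu\in\Y_n:\,d(\nu)=d}m_\theta(\nu)K(\rho,\nu)\delta_{\om_\nu}
\qquad(n\ge|\rho|)
\]
all have the same finite mass. Let $\sigma$ be a weak limit along a
subsequence and set $\cM_d=P_\rho^{-1}\sigma$ on $O_d$. By (J4) this is the
vague limit in (i) along that subsequence. If $d+1\in I$, then
$K(\rho_{d+1},\nu)=0$ for every $\nu$ in the sum, so $\sigma(O_{d+1})=0$.

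The map $(u,v,w)\mapsto uv/w$, extended by $0$ at the origin, is uniformly
continuous on bounded parts of the cone $0\le u,v\le Cw$. By (\ref{dom}) and
(J4), the function $g=P_\la P_\kappa/P_\rho$, extended by $0$ outside $O_d$,
is thus continuous on $\cT$, and
$K(\la,\nu)K(\kappa,\nu)/K(\rho,\nu)-g(\om_\nu)\to0$ uniformly in
$\nu\supset\rho$. So (\ref{gram}) becomes
\begin{equation}\label{gram2}
\pi\big(F_\la\,(-L)^jF_\kappa\big)=\int g\,\cE^j\,d\sigma
=\int P_\la P_\kappa\,\cE^j\,d\cM_d,\qquad j=0,1 .
\end{equation}

{\it Step 4.}~
Let $f\in\Lambda$. By Lemma \ref{ideal}, $fP_\rho$ is a linear combination of
the $P_\la$ with $d(\la)\ge d$. Those with $d(\la)>d$ vanish on $\cT_d$ by
(\ref{dom}). Hence (\ref{gram2}) with $\kappa=\rho$ determines
$\int fP_\rho^2\,d\cM_d$. Since $\Lambda$ is dense in $C(\cT)$, the finite
measure $P_\rho^2\cM_d$ does not depend on the subsequence. This proves (i).

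By Step 2 and (\ref{gram2}) with $j=0$, the assignment in (ii) preserves
scalar products. It therefore extends uniquely to a linear isometry on
$L^2(\pi)$. Its range contains $fP_\rho\one_{\cT_d}$ for all $f\in\Lambda$.
These functions are dense in $L^2(\cM_d)$, because $\Lambda$ is dense in
$L^2(P_\rho^2\cM_d)$ and $P_\rho>0$ on $\cT_d$. So the isometry is onto.
Finally, the identities with $j=1$ give $\widehat{L\Phi}=-\cE\widehat\Phi$,
both operators being bounded. \qed

\subsection{Structure of the Plancherel measure}

We first express $\cM_1$ through the measure $\Pi$ of (\ref{Pi}). For
irrational $\theta$ this describes all of $\cM=\delta_{\om_0}+\cM_1$. Given
$s\in(0,1)$ and $\om\in\cT$, put $r=s/(1-s)$. If $r\alpha_1<1$, define
\[
[s,\om]=(1-s,s\alpha_1,s\alpha_2,\ldots;\,s\beta_1,s\beta_2,\ldots)\in\cT,
\]
\[
R(s,\om)=e^{-2\theta r\gamma}\prod_i(1-r\alpha_i)^{2\theta}
\prod_j(1+\theta r\beta_j)^{-2}\in(0,1).
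\]
If $r\alpha_1\ge1$, set $R(s,\om)=0$.

\begin{pr}\label{M1}
For every $\theta>0$ and every Borel function $g\ge0$,
\[
\int g\,d\cM_1=\int_0^1\frac{(1-s)^{\theta-1}}{\theta s}\,ds
\int_\cT\Pi(d\om)\,R(s,\om)\,g([s,\om]).
\]
\end{pr}
{\it Proof.}~
Write $\nu=(N,\eta)$, where $N$ is the first row and $\eta\in\Y_k$, $k=n-N$,
is the rest. The factor of the box $(1,j)$ in $H(\nu)$ telescopes as
\[
N-j+1+\theta\eta'_j
=(N-j+1)\prod_{i\le\eta'_j}\frac{N-c(i,j)+\theta}{N-c(i,j)},
\]
and similarly for $H'(\nu)$. Hence
\begin{equation}\label{row}
\frac1{H(\nu)H'(\nu)}=\frac{R_N(\eta)}{N!\,(\theta)_NH(\eta)H'(\eta)},\quad
R_N(\eta)=\prod_{\Box\in\eta}
\frac{(N-c)(N-c+\theta-1)}{(N-c+\theta)(N-c+2\theta-1)},
\end{equation}
where $c=c(\Box)$. As $N-c\ge1$, we have $0<R_N\le1$. Put $R_N(\eta)=0$ if
$\eta_1>N$. Since $w_\theta(\nu)=(\theta)_Nw_0(\eta)$ and $d(\nu)=d_0(\eta)$,
\begin{equation}\label{rowsum}
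\sum_{\nu\in\Y_n:\,d(\nu)=1}m_\theta(\nu)g(\om_\nu)
=\sum_{k=1}^{n-1}\frac{n!\,(\theta)_N}{(\theta)_nN!}\,\frac1{\theta k}
\sum_{\eta\in\Y_k:\,d_0(\eta)=1}m_0(\eta)R_N(\eta)g(\om_{(N,\eta)}).
\end{equation}

Suppose that $k/n\to s\in(0,1)$ and $\om_\eta\to\om$. Then
$n!(\theta)_N/((\theta)_nN!)\to(1-s)^{\theta-1}$. The boxes outside the first
$j$ rows and columns of $\eta$ satisfy $|c|\le(1+\theta)k/j$. So the empirical
distribution of $c(\Box)/k$ over $\Box\in\eta$ converges to the sum of
$\gamma\delta_0$, of Lebesgue measure on each $[0,\alpha_i]$, and of
$\theta^{-1}$ times Lebesgue measure on each $[-\theta\beta_j,0]$. If
$r\alpha_1<1$, it follows that
\[
\log R_N(\eta)=-2\theta\sum_{\Box\in\eta}\frac1{N-c(\Box)}+o(1)
\to\log R(s,\om),
\]
and $\om_{(N,\eta)}\to[s,\om]$. If $r\alpha_1>1$, then $R_N(\eta)=0$
eventually. The set $\{r\alpha_1=1\}$ is null for $ds\,\Pi(d\om)$.

Now let $g$ be continuous with compact support in
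$O_1=\cT\setminus\{\om_0\}$. For small $\ep$ the terms of (\ref{rowsum}) with
$k<\ep n$ vanish. Those with $N<\ep n$ contribute $O(\ep^\theta)$, because
$n!(\theta)_N/((\theta)_nN!)\le C(N/n)^{\theta-1}$. The remaining terms
converge to the corresponding integral, by $\Pi_k\to\Pi$, the bound
$R_N\le1$ and the convergence just shown. \qed

For rational $\theta$ every component has an elementary density. The proof is
an application of Stirling's formula and is given in the Appendix.

\begin{pr}\label{rat}
Let $\theta=p/q$ in lowest terms, $d\ge1$, $A=qd+1$ and $B=pd$. Then $\cM_d$
is concentrated on the simplex
\[
\Sigma=\Big\{\alpha_1>\cdots>\alpha_A>0,\ \ \beta_1>\cdots>\beta_B>0,\ \
\sum_{i\le A}\alpha_i+\sum_{j\le B}\beta_j=1\Big\}.
\]
Its density with respect to
$d\alpha_2\cdots d\alpha_A\,d\beta_1\cdots d\beta_B$ is
\[
f(\alpha;\beta)=C_d\,
\frac{\prod_i\alpha_i^{\theta-1}\prod_j\beta_j^{1/\theta-1}
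\prod_{i<i'}(\alpha_i-\alpha_{i'})^{2\theta}
\prod_{j<j'}(\beta_j-\beta_{j'})^{2/\theta}}
{\prod_{i,j}(\alpha_i+\theta\beta_j)^2},
\]
where, with $\tau$ the rectangle of $A$ rows and $B$ columns,
\[
C_d=\Gamma(\theta)\,w_\theta(\tau)^2
\prod_{r=1}^A\frac{\Gamma(\theta)}{\Gamma(r\theta)^2}
\prod_{r=1}^B\frac{\Gamma(1/\theta)}{\Gamma(r/\theta)^2}.
\]
\end{pr}
Densities of this type, with rational multiplicities of particles and holes,
first appeared in the dynamical correlations of the Calogero-Sutherland model
\cite{Ha}. Theorem \ref{planch} shows that in our setting the list
$d=0,1,2,\ldots$ exhausts the Hilbert space.

\medskip\noindent
{\it Example.}~
Let $\theta=1$. Then $F_{(1,1)}=\frac12-\varphi_2$, and on the simplex for
$d=1$ we have $\cE=(\alpha_1+\beta_1)(\alpha_2+\beta_1)$ and $C_1=1$. So
\[
{\rm cov}\big(\varphi_2(X(0)),\varphi_2(X(t))\big)
=\iint_{0<v<u<1-v}(u-v)^2e^{-t(1-u)(1-v)}\,du\,dv .
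\]
At $t=0$ this gives $1/24$, the variance of $\varphi_2$ under ${\rm PD}(1)$.

\subsection{The spectrum and the decay of correlations}

\begin{thm}\label{spec}
For every $\theta>0$, the restriction of $L$ to the orthogonal complement of
the constants is unitarily equivalent to the direct sum of countably
infinitely many copies of multiplication by $u$ on
$L^2([-(1+\theta)/2,0],du)$.
\end{thm}
{\it Proof.}~
The constants correspond to $L^2(\cM_0)$. For each $\om$ the function
\begin{equation}\label{curve}
s\mapsto\cE([s,\om])=s-\tfrac12s^2\big(1+p_2(\om)\big)
\end{equation}
is a nonconstant polynomial. So is $\cE$ on each simplex $\Sigma$. By
Propositions \ref{M1} and \ref{rat}, the preimage under $\cE$ of a Lebesgue
null set is $\cM_d$-null for every $d\ge1$. The restricted operator therefore
has purely absolutely continuous spectrum, contained in $[-(1+\theta)/2,0]$.

Let $\om_*$ be the point with $\beta_1=1$. We claim that $\om_*$ belongs to
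the support of $\Pi$ and is not an atom. (Compare \cite{Ol} for nondegenerate
z-measures.) The $P_{(1^k)}$ are the elementary symmetric functions, so
\[
\sum_{k\ge0}P_{(1^k)}(\om)u^k
=e^{\gamma u}\prod_i(1+\alpha_iu)\prod_j(1-\theta\beta_ju)^{-1/\theta},
\]
and $\int P_{(1^k)}d\Pi=\theta^{k-1}/k$ by (\ref{Pi}). If $\beta_1\le1-\ep$
held $\Pi$-a.s., the generating function would be bounded at
$u=(1+\ep)/\theta$, whereas its integral there is infinite. Also
$P_{(1^k)}(\om_*)=\theta^k(1/\theta)_k/k!$, which gives
$\Pi(\{\om_*\})\le Ck^{-1/\theta}$ for every $k$. The claim follows.

Fix a compact interval $J\subset(0,(1+\theta)/2)$. For all $\om$ in a
neighborhood of $\om_*$, the range of (\ref{curve}) over
$\{s:R(s,\om)>0\}$ contains $J$. By the claim this neighborhood contains
infinitely many disjoint Borel sets $S$ of positive $\Pi$-measure. The sets
$\{[s,\om]:\om\in S,\ R(s,\om)>0\}$ are disjoint and define mutually
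orthogonal invariant subspaces of $L^2(\cM_1)$. By Proposition \ref{M1}, the
spectral type of $\cE$ on each of them dominates Lebesgue measure on $J$. So
the multiplicity is infinite a.e.\ on $J$. \qed

\begin{thm}\label{corr}
For the stationary process and all $\Phi,\Psi\in\cP$, formula (\ref{res1})
holds as $t\to\infty$. In particular
\[
\lim_{t\to\infty}t\,\big\|e^{tL}\Phi-\pi(\Phi)\big\|_{L^2(\pi)}
=\tfrac12\sqrt\theta\,|b(\Phi)| .
\]
\end{thm}
{\it Proof.}~
By linearity we may take $\Phi=F_\la$ and $\Psi=F_\kappa$ with
$d(\la),d(\kappa)\ge1$. Let $k=|\la|$. If $x$ has law $\pi$, a sample of size
$k$ from $(1-\ep)x$ has law $P_{(k)}+k\ep(p_1P_{(k-1)}-P_{(k)})+O(\ep^2)$. So
by (\ref{scal})
\[
b(F_\la)=\frac{w_\theta(\la)}{(k-1)!}\langle P_\la,p_1P_{(k-1)}\rangle .
\]
The adjoint of $p_1$ is $\partial_1/\theta$, and the total mass of
$v\in\Lambda_{k-1}$ is $v(\om_0)$. Hence the scalar product equals
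$(k-1)!\,(\partial_1P_\la)(\om_0)/(\theta(\theta)_{k-1})$. By (J3) it vanishes
unless $\la=(k-1,1)$, in which case $w_\theta(\la)=(\theta)_{k-1}$ and
$d(\la)=1$. Thus
\begin{equation}\label{bF}
\theta\,b(F_\la)=(\partial_1P_\la)(\om_0),\qquad\mbox{and}\qquad
b(F_\la)=0\ \mbox{ if }d(\la)\ge2 .
\end{equation}
In particular both sides of (\ref{res1}) vanish if $d(\la)\ne d(\kappa)$.
Assume that $d(\la)=d(\kappa)=d$.

For $\om\in\cT$ put $s=1-\alpha_1$, so that $\cE(\om)\ge s/2$. Expand $P_\la$
in powers of its first variable, which occurs with degree at most $\la_1$ by
(J1). Since $p_a(\om)-(1-s)^a$ is $O(s^a)$ and equals $s$ for $a=1$, this
gives
\[
P_\la(\om)=O(s^{k-\la_1})\qquad\mbox{and}\qquad
P_\la(\om)=s\,(\partial_1P_\la)(\om_0)+O(s^2).
\]
If $d\ge2$, then $k-\la_1\ge4$ and $P_\la e^{-t\cE}=O(t^{-4})$ uniformly. As
$\int P_\kappa d\cM_d<\infty$ by (\ref{dom}), the integral (\ref{two}) is
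$O(t^{-4})$. If $d=1$, the part $s>1/3$ of (\ref{two}) is exponentially small.
For $s\le1/3$ we have $R(s,\om)=1+O(s)$ and
$e^{-t\cE([s,\om])}=e^{-ts}+O(ts^2e^{-ts/2})$. By Proposition \ref{M1} and
(\ref{bF}), the integral (\ref{two}) is then
\[
\theta^2b(F_\la)b(F_\kappa)\int_0^{1/3}s^2e^{-ts}\frac{ds}{\theta s}+O(t^{-3}).
\]
This proves (\ref{res1}). The last assertion is the case $\Psi=\Phi$ at time
$2t$. \qed

\noindent
{\it Remark.}~
The reversible operators $L_1^{(Q,\theta)}$ of \cite{H} are obtained by
multiplying both rates in (\ref{gen}) by a bounded symmetric function $Q$ of
the two smaller clusters. If $Q\ge c>0$, the Dirichlet form dominates $c$
times that of $L$. Comparison of resolvents and (\ref{res1}) then show that
the autocovariance of every polynomial is integrable in time. We do not
determine the exact speed for nonconstant $Q$.

\section{Preliminary results for small clusters}

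\subsection{The mass of small clusters along the process}

For $x\in\Omega_1$ define
\[
G_r(x)=\sum_ix_ie^{-rx_i},\qquad J_r(x)=\sum_ix_i^2e^{-rx_i},\qquad
D_\delta(x)=\sum_ix_i\one_{\{x_i\le\delta\}},
\]
and
\[
\ep_t(x)=t^{-1}+G_{t/4}(x).
\]
Note that $\ep_t(x)\to0$ as $t\to\infty$ for every $x\in\Omega_1$. For bounded
measurable $f$ and $\Phi_f(x)=\sum_ix_if(x_i)$, a direct calculation gives
\begin{eqnarray}
L\Phi_f(x)&=&\frac12\sum_{i\ne j}x_ix_j(x_i+x_j)f(x_i+x_j)
-\sum_ix_i^2f(x_i)\nonumber\\
&&+\Big(1-\frac\theta2\Big)\sum_ix_i^3f(x_i)
+\theta\sum_ix_i\int_0^{x_i}yf(y)\,dy .\label{first}
\end{eqnarray}

\begin{lm}\label{dust}
Let $r\ge1$ and $t\ge0$, and suppose that $y:=G_{r+t/2}(x)\le1/8$. Put
$r_u=r+(t-u)/2$ and $Y_u=G_{r_u}(X(u))$ for $0\le u\le t$. Then
\begin{equation}\label{tail}
\bP_x(Y_u>y+a)\le Ce^{-r_ua/64}\qquad(a>0)
\end{equation}
and
\begin{equation}\label{YJ}
\int_0^t\bE_x\big[Y_u\,J_{r_u}(X(u))\big]du\le C(y+1/r)^2 .
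\end{equation}
\end{lm}
{\it Proof.}~
By (\ref{first}), $LG_r\le-(1-G_r)J_r+C/r^2$. Writing $J=J_{r_u}(X(u))$, we
see that the drift of $Y_u$ is at most
\[
-(1/2-Y_u)J+C/r_u^2 .
\]
The function $g(v)=ve^{-r_uv}$ is subadditive and takes values in
$[0,1/r_u]$. So a jump of $Y$ in which $v$ and $v'$ merge or are created has
absolute value at most $g(v)+g(v')\le2/r_u$. The sum of the squared jumps
therefore has compensator density at most
\[
2\sum_iX_i(u)g(X_i(u))^2+2\theta\int_0^\infty g(v)^2dv
\le\frac{2J}{r_u}+\frac C{r_u^3}.
\]
Use $e^v\le1+v+v^2$ for $|v|\le1$. As long as $Y_u\le1/4$, the drift of
$e^{rY_u/8}$ is at most $Cr\,r_u^{-2}e^{rY_u/8}$, because the terms containing
$J$ have a nonpositive sum. Moreover $\int_0^tr\,r_u^{-2}du\le2$. For
$a\le1/8$ we stop when $Y$ first exceeds $y+a$ and obtain
$\bP_x(Y_t>y+a)\le Ce^{-ra/8}$. Since $Y\le1$, this implies (\ref{tail}) for
$u=t$ and all $a>0$. For general $u$, replace $(r,t)$ by $(r_u,u)$, which does
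not change $y$.

By the same bounds and $J\le1$, the drift of $(Y_u+8/r)^2$ is at most
\[
-\tfrac12Y_uJ+C(Y_u+1/r)\,r_u^{-2}+C\one_{\{Y_u>1/4\}} .
\]
Taking expectations, integrating in $u$ and using (\ref{tail}), we obtain
(\ref{YJ}). \qed

\begin{lm}\label{mean}
If $\ep_t(x)\le\delta\le1/8$, then $\bE_x[D_\delta(X(t))^2]\le C\delta^2$ and
\[
\bE_x[D_\delta(X(t))]=\theta\delta+G_t(x)-\frac\theta t
+O\big(\delta^2+e^{-\delta t}\big).
\]
\end{lm}
{\it Proof.}~
We use Lemma \ref{dust} with $r=1/(2\delta)$, so that $y\le\delta$. The first
assertion follows from $D_\delta\le eG_r$ and (\ref{tail}). Let
$f_u(v)=e^{-(t-u)v}\one_{\{v\le\delta\}}$, which is at most $e^{1-2r_uv}$. The
derivative of $\Phi_{f_u}$ in $u$ cancels the second term of (\ref{first}).
In the last term we extend each integral to $(0,\infty)$. The result is
\[
(\partial_u+L)\Phi_{f_u}=\theta\int_0^\delta ve^{-(t-u)v}dv
+O\big(G_{r_u}J_{r_u}+G_{r_u}r_u^{-2}\big).
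\]
Along the process, the expected time integral of the error is $O(\delta^2)$ by
(\ref{tail}) and (\ref{YJ}). Since $\Phi_{f_t}=D_\delta$, Dynkin's formula
gives
\[
\bE_x[D_\delta(X(t))]=\sum_ix_ie^{-tx_i}\one_{\{x_i\le\delta\}}
+\theta\int_0^\delta(1-e^{-tv})\,dv+O(\delta^2),
\]
and the assertion follows. \qed

\subsection{The equilibrium conditioned on small clusters}

For $\Phi\in\cP$ and $1\le k\le n$, let $\Phi_{n,k}(\mu)$ be the conditional
expectation of $\Phi(\mu/n)$ under $\pi_n$, given the parts of $\mu$ which do
not exceed $k$.

\begin{lm}\label{cond}
With $\delta=k/n$ and $D=D_\delta(\mu/n)$,
\[
\Phi_{n,k}(\mu)=\pi(\Phi)+b(\Phi)(D-\theta\delta)+O(\delta^2+D^2+1/n).
\]
\end{lm}
{\it Proof.}~
We may assume that $\delta+D$ is small. By linearity we may also take
$\Phi(x)=\sum x_{i_1}^{r_1}\cdots x_{i_h}^{r_h}$, the sum being over distinct
indices, with all $r_l\ge2$. Put $R=\sum r_l$. The Ewens formula gives
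$\pi(\Phi)=\theta^h\prod_l(r_l-1)!/(\theta)_R$.

The parts larger than $k$ form a partition of $N=n(1-D)$. Its conditional law
is $\pi_N$ conditioned to have no part $\le k$. Let $Z_j(N)$ be the
coefficient of $u^N$ in $(1-u)^{-j}Z(u)$, where
$Z(u)=\exp(\theta\sum_{a>k}u^a/a)$. Differentiation gives
\[
NZ_j(N)=\theta Z_{j+1}(N-k-1)+jZ_{j+1}(N-1).
\]
The sequence $Z_{j+1}$ is positive and increasing, with increments $Z_j$. So
the ratio $\xi(N)=Z_j(N)/Z_{j+1}(N)$ lies in $[0,1]$ and satisfies
\[
N\xi(N)=\theta\prod_{i=0}^k\big(1-\xi(N-i)\big)+j\big(1-\xi(N)\big).
\]
Thus $\xi(N)\le(\theta+j)/N$. Substituting this in the right side gives
$N\xi(N)=\theta+j+O(k/N)$. Substituting once more gives
\[
\xi(N)=\frac{\theta+j}{N+\theta k}\big(1+O(\delta^2+1/n)\big).
\]
Taking the product over $j$, we find for each fixed $i$
\begin{equation}\label{ZZ}
\frac{Z_i(N)}{Z_0(N)}=\frac{(N+\theta k)^i}{(\theta)_i}
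\big(1+O(\delta^2+1/n)\big).
\end{equation}

In $n^R\Phi(\mu/n)$ we discard the parts $\le k$ and replace each power
$a^{r_l}$ by $(a)_{r_l}$. The error is $O(n^R(\delta D+1/n))$. The conditional
expectation of the resulting sum is $Z_0(N)^{-1}$ times the coefficient of
$u^N$ in
\[
Z(u)\prod_{l=1}^h\Big(\theta\sum_{a>k}(a+1)_{r_l-1}u^a\Big).
\]
If the sums are extended to all $a\ge0$, this coefficient becomes
$\theta^h\prod_l(r_l-1)!\,Z_R(N)$. The terms added amount to at most
$C\sum_lk^{r_l}\max_{0\le a\le k}Z_{R-r_l}(N-a)$. This is
$O(k^2n^{R-2}Z_0(N))$ by (\ref{ZZ}), monotonicity, and the bound
$Z_0(N-a)\le CZ_1(N)/N$. Hence
\[
\Phi_{n,k}(\mu)=\pi(\Phi)(1-D+\theta\delta)^R+O(\delta^2+\delta D+1/n),
\]
and it remains to recall that $b(\Phi)=-R\pi(\Phi)$. \qed

\section{Relaxation from an arbitrary initial state}

\subsection{Comparison with the discrete chain}

The first lemma is a variant of the coupling in \cite{DMWZZ}, with sampling in
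place of rounding.

\begin{lm}\label{couple}
For any initial law and any $n$, the process $X$ can be coupled with a Markov
chain $\mu(\cdot)$ generated by $n^{-2}L_n$ in such a way that
\[
\bP\big(\|\mu(u)/n-X(u)\|_\infty>\zeta\big)\le\frac{C(1+u)^2}{n\zeta^2},
\qquad u\ge0,\ 0<\zeta\le1 .
\]
\end{lm}
{\it Proof.}~
Represent the clusters by oriented circles of lengths $X_i$. At rate
$(1\vee\theta)/2$ choose two independent uniform points, and propose to cut at
these points and reconnect crosswise. Accept a merger with probability
$1/(1\vee\theta)$ and a split with probability $\theta/(1\vee\theta)$. This
realizes $X$.

Mark $n$ independent uniform points at time $0$, and let $\sigma$ be the
permutation which sends each mark to the next one on its circle. At each
proposal draw two independent uniform indices $i,j\le n$. If $i\ne j$, replace
$\sigma$ by $(i\,j)\sigma$ according to the same acceptance rule and the same
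coin. The cycle type $\mu(\cdot)$ of $\sigma$ is generated by $n^{-2}L_n$. As
the points of the proposal for $X$ use the marks $i$ and $j$, except that a
fresh uniform point replaces any mark drawn before.

Let $\xi$ be the number of indices drawn up to time $u$, so that
$\bE[\xi^2]\le C(1+u)^2$. Some index is repeated with probability at most
$\bE[\xi^2]/n$. In the absence of repetitions, the cycles of $\sigma$ are the
sets of marks on the circles of $X(u)$. The $n-\xi$ unused marks are then
conditionally independent and uniform, and the variances of their numbers on
the various circles add up to at most $n$. The assertion follows from
Chebyshev's inequality, since decreasing rearrangement does not increase the
distance $\|\cdot\|_\infty$. \qed

The second lemma says that the slow modes of the discrete chain involve only
its small parts. For $0\le k<n$ let $W_{n,k}\subset\Lambda_n$ be the span of
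$\{P_\la:\la\in\Y_n,\ \la_1\ge n-k\}$. By (J2) it is invariant under the
evolution of measures. We write $\|\cdot\|_1$ for the total variation norm.

\begin{lm}\label{slow}
(i) If $\eta\in\Y_i$ and $i\le k$, then $p_\eta W_{n-i,k-i}\subset W_{n,k}$.\\
(ii) For $v\in W_{n,k}$, the density $dv/d\pi_n$ depends only on the parts
$\le k$.\\
(iii) The law at time $u$ of the chain generated by $L_n$ and started at $\mu$
is within $\|\cdot\|_1$-distance $\pi_n(\mu)^{-1/2}e^{-unk/2}$ of $W_{n,k}$.
\end{lm}
{\it Proof.}~
By (J1), the orthogonal complement of $W_{n,k}$ is spanned by the monomial
functions with $\la_1<n-k$. Passing to the dual basis, we get
$W_{n,k}=\sum_{i\le k}P_{(n-i)}\Lambda_i$. This gives (i). The density of
$P_{(n-|\eta|)}p_\eta$ at $\mu$ is a constant multiple of
$\prod_aN_a(\mu)(N_a(\mu)-1)\cdots(N_a(\mu)-N_a(\eta)+1)$, which gives (ii).
If $\la_1<n-k$, then
\[
c(\la)-\frac{n(n-1)}2\le\frac{n(\la_1-1)}2-\frac{n(n-1)}2\le-\frac{nk}2 .
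\]
The density of $p_\mu$ has norm $\pi_n(\mu)^{-1/2}$ in $L^2(\pi_n)$, and
$\|v\|_1\le\|dv/d\pi_n\|_{L^2(\pi_n)}$. So (iii) follows by orthogonal
projection. \qed

\subsection{The leading term}

We can now prove (\ref{res2}).

\begin{thm}\label{relax}
Let $\theta>0$ and $\Phi\in\cP$. There is a constant $C$ such that, for all
$x\in\Omega_1$ and $t\ge1$,
\[
\Big|\bE_x[\Phi(X(t))]-\pi(\Phi)-b(\Phi)\Big(G_t(x)-\frac\theta t\Big)\Big|
\le C\,\ep_t(x)^2\big(1+|\log\ep_t(x)|\big)^{12}.
\]
\end{thm}
{\it Proof.}~
The left side is bounded, so we may assume that $\ep=\ep_t(x)$ is smaller than
a constant of our choice. Set $l=\log(1/\ep)$ and
\[
n=\lceil\ep^{-12}\rceil,\quad k=\lceil l^6\ep n\rceil,\quad\delta=k/n,\quad
\zeta=\ep^3,\quad h=1/(l^2\ep),\quad j=\lfloor l/2\rfloor .
\]
Since $\ep t\ge1$, we have $jh\le t/2$. Start the coupling of Lemma
\ref{couple} at time $t-jh$. Let $\mu^i$ be the state of the discrete chain at
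time $t_i=t-jh+ih$, for $0\le i\le j$. Then
\begin{equation}\label{close}
\bP\big(\|\mu^i/n-X(t_i)\|_\infty>\zeta\big)\le C\ep^4 .
\end{equation}

{\it Step 1.}~
Call $\mu\in\Y_n$ regular if $G_r(\mu/n)\le C_0l/r$ for all
$r\in\{1,2,4,\ldots\}$ with $r\le1/\ep$. For such $r$ we have
$G_{r+t_i/2}(x)\le\ep\le1/r$. So by (\ref{tail}), if $C_0$ is large enough,
$G_r(X(t_i))\le C_0l/(2r)$ except with probability $C\ep^5$. Also
$|G_r(x')-G_r(x'')|\le4r\|x'-x''\|_\infty$ on $\Omega_1$, because
$1-G_r(x')=\sum_ix'_i(1-e^{-rx'_i})$ and the derivative of $v(1-e^{-rv})$ is
at most $2rv$. Together with (\ref{close}) this gives
\begin{equation}\label{reg}
\bP(\mu^i\mbox{ is not regular})\le C\ep^4 .
\end{equation}

{\it Step 2.}~
Let $\mu$ be regular. Let $\eta$ consist of its parts $\le\ep n$, let
$\bar\mu$ consist of the others, and put $\bar n=|\bar\mu|$. Using the largest
admissible $r$ we get $|\eta|\le Cl\ep n\le k/2$. For each admissible $r$, at
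most $Cl$ parts lie in $(n/(2r),n/r]$. Hence $\ell(\bar\mu)\le Cl^2$. As
$z_{\bar\mu}\le n^{\ell(\bar\mu)}$, it follows that
$\pi_{\bar n}(\bar\mu)^{-1}\le e^{Cl^3}$.

Run the chain from $\mu$ for time $h$. Until a part of $\eta$ takes part in a
transition, the total rate of such transitions is a constant not exceeding
$(1+\theta)|\eta|/n$. So no such transition occurs with probability at least
$1-C/l\ge1-e^{-8}$. Conditionally on this event, the other parts evolve by
$n^{-2}L_{\bar n}$. Apply Lemma \ref{slow} (iii) to them with
$(\bar n,k-|\eta|)$, and then Lemma \ref{slow} (i). The conditional law at
time $h$ is within distance
\[
\pi_{\bar n}(\bar\mu)^{-1/2}\exp\Big(-\frac{h\bar n(k-|\eta|)}{2n^2}\Big)
\le e^{Cl^3-l^4/8}\le\ep^4
\]
of $W_{n,k}$.

{\it Step 3.}~
We claim that the law $\nu_i$ of $\mu^i$ can be written as $v_i+a_i+e_i$,
where
\[
v_i\in W_{n,k},\qquad0\le a_i\le\nu_i,\qquad\|a_i\|_1\le e^{-8i},\qquad
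\|e_i\|_1\le Ci\ep^4 .
\]
For $i=0$ take $a_0=\nu_0$. The evolution during time $h$ preserves $W_{n,k}$
and contracts $\|\cdot\|_1$. The restriction of $a_i$ to the irregular states
has mass at most $C\ep^4$ by (\ref{reg}), and we put its evolution into
$e_{i+1}$. By Step 2, the evolution of the rest of $a_i$ is the sum of an
element of $W_{n,k}$, an error of norm at most $\ep^4$, and a nonnegative
measure $a_{i+1}\le\nu_{i+1}$ of mass at most $e^{-8}\|a_i\|_1$. This proves
the claim. In particular $\nu_j$ is within distance $C\ep^3$ of $W_{n,k}$.

{\it Step 4.}~
By Lemma \ref{slow} (ii), the bounded function $\Phi(\cdot/n)-\Phi_{n,k}$ has
integral zero against every element of $W_{n,k}$. Put $D=D_\delta(\mu^j/n)$.
Step 3 and Lemma \ref{cond} give
\[
\bE[\Phi(\mu^j/n)]=\pi(\Phi)+b(\Phi)\big(\bE[D]-\theta\delta\big)
+O\big(\delta^2+\bE[D^2]\big).
\]
Polynomials are Lipschitz for $\|\cdot\|_\infty$, so by (\ref{close}) the left
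side is $\bE_x[\Phi(X(t))]+O(\ep^3)$. At most $1/\delta$ coordinates of a
point of $\Omega_1$ exceed $\delta$. Hence, outside the event in
(\ref{close}) with $i=j$,
\[
D_{\delta-\zeta}(X(t))-\zeta/\delta\le D\le D_{\delta+\zeta}(X(t))+\zeta/\delta .
\]
Now $\zeta/\delta\le\ep^2$ and $(\delta-\zeta)t\ge l^6/2$. So Lemma \ref{mean}
gives $\bE[D^2]=O(\delta^2)$ and
$\bE[D]-\theta\delta=G_t(x)-\theta/t+O(\delta^2)$. Since
$\delta^2\le C\ep^2l^{12}$, the theorem follows. \qed

\noindent
{\it Examples.}~
(i) Suppose that $x$ has finitely many clusters, or more generally that
$tG_t(x)\to0$. Then
\[
\lim_{t\to\infty}t\,\big(\bE_x[\Phi(X(t))]-\pi(\Phi)\big)=-\theta\,b(\Phi).
\]
The limit does not depend on $x$, and it is positive for every nonconstant
monomial in the $\varphi_m$. For $\Phi=\varphi_2$ it is $2\theta/(1+\theta)$.
When $\theta=1$ and $x=(1,0,\ldots)$ this agrees with the computation in
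\cite{T}.\\
(ii) Suppose that $x_i\sim ci^{-1/a}$ with $0<a<1$. Then
$G_t(x)\sim a\Gamma(1-a)c^at^{a-1}$, and
\[
\lim_{t\to\infty}t^{1-a}\big(\bE_x[\Phi(X(t))]-\pi(\Phi)\big)
=a\Gamma(1-a)c^a\,b(\Phi).
\]
So every exponent in $(0,1)$ occurs, and equilibrium is approached from the
side opposite to that in (i).

\bigskip\bigskip\noindent
{\Large\bf Appendix}

\medskip\noindent
{\it Proof of Proposition \ref{rat}.}~
We have $d(\nu)=d$ if and only if $\nu\supset\rho_d$ and $(A+1,B+1)\notin\nu$.
Note that $\rho_d\subset\tau$ and $B=\theta(A-1)$. Suppose first that
$\nu\supset\tau$. Put $a_i=\nu_i-B$ for $i\le A$ and $b_j=\nu'_j-A$ for
$j\le B$. Separating the boxes in $\tau$, to the right of $\tau$ and below
$\tau$, we get
\[
m_\theta(\nu)=\frac{n!}{(\theta)_n}\,
\frac{w_\theta(\tau)^2\,U_{\theta,A}(a)\,U_{1/\theta,B}(b)}
{\prod_{(i,j)\in\tau}(h_{ij}+1)(h_{ij}+\theta)},\qquad
U_{\theta,A}(a)=\frac{\prod_{\Box\in a}(\theta A+c(\Box))^2}{H(a)H'(a)},
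\]
where $h_{ij}=a_i+B-j+\theta(b_j+A-i)$. In $U_{1/\theta,B}$ the contents and
hook products are taken with parameter $1/\theta$. This factor arises by
transposing the part below $\tau$, the powers of $\theta$ cancelling.

Removing the rows of $a$ one at a time by (\ref{row}), we obtain
\[
U_{\theta,A}(a)=\prod_{i=1}^A
\frac{\big((\theta(A-i+1))_{a_i}\big)^2}{a_i!\,(\theta)_{a_i}}\,
R_{a_i}(a_{i+1},\ldots,a_A).
\]
With $y=a_i+\theta(i'-i-1)$, the row $a_{i'}$ contributes to $R_{a_i}$ the
factor
\[
\frac{\Gamma(y+1)\,\Gamma(y+\theta)}{\Gamma(y+1+\theta)\,\Gamma(y+2\theta)}
\cdot\frac{\Gamma(y-a_{i'}+1+\theta)\,\Gamma(y-a_{i'}+2\theta)}
{\Gamma(y-a_{i'}+1)\,\Gamma(y-a_{i'}+\theta)} .
\]
By Stirling's formula, the ratio of $U_{\theta,A}(a)$ to
\[
\prod_{r=1}^A\frac{\Gamma(\theta)}{\Gamma(r\theta)^2}\
\prod_i(1+a_i)^{\theta-1}\prod_{i<i'}(1+a_i-a_{i'})^{2\theta}
\]
is bounded, and it tends to $1$ when all $a_i$ and all their differences tend
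to infinity. Also $n!/(\theta)_n\sim\Gamma(\theta)n^{1-\theta}$. Regarded as a
function on the cone over $\Sigma$, $f$ is homogeneous of degree
$(\theta A-B)^2/\theta-A-B=\theta-A-B$. Hence
\[
m_\theta(\nu)\sim n^{-(A+B-1)}f(a/n;b/n)
\]
uniformly as $\om_\nu$ approaches a compact subset of $\Sigma$. All limit
points of the $\om_\nu$ with $d(\nu)=d$ lie in the closure of $\Sigma$. By
convergence of Riemann sums, $\cM_d$ has density $f$ on $\Sigma\cap O_d$. In
particular $f$ is integrable over the intersection of $\Sigma$ with any
compact subset of $O_d$. The set $\Sigma\setminus O_d$ is Lebesgue null.
Indeed, $P_{\rho_d}$ is a polynomial on the closure of $\Sigma$, and at
$\beta=0$ it reduces to a nonzero Jack polynomial in $A$ variables.

It remains to show that the boundary of $\Sigma$ carries no mass. Let $\nu$ be
any diagram in $\Y_n$ with $d(\nu)=d$. Adding to $\nu$ a box of $\tau$ alters
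at most $A+B$ factors of each hook product, each by a bounded ratio. So
$m_\theta(\nu)\le Cm_\theta(\nu\cup\tau)$. Let $a,b$ be the data of
$\nu\cup\tau$, and let $Q_\nu\subset{\bf R}^{A+B}$ be the unit cube with lowest
corner $(a_i+2(A-i)+1;\ b_j+2(B-j)+1)$. The bounds above give
\[
m_\theta(\nu)\le Cn^{1-\theta}\int_{Q_\nu}f .
\]
Each cube arises from boundedly many $\nu$, and distinct cubes have disjoint
interiors. On each of them the sum of the coordinates is $n+O(1)$. Integrating
in polar coordinates and letting $n\to\infty$, we get
$\int g\,d\cM_d\le C\int_\Sigma gf$ for every continuous $g\ge0$ with compact
support in $O_d$. Thus $\cM_d$ is concentrated on $\Sigma$. \qed

\end{document}
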